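\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Prescribing the MME of a suspension flow]{Prescribing the measures of maximal entropy of a suspension flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Susp}{\mathrm{Susp}}

\begin{document}

\begin{abstract}
Kucherenko and Thompson proved that, given a subshift of finite type $Y$ of positive entropy, some suspension flow over the full shift with continuous roof function has as its measures of maximal entropy precisely the lifts of those of $Y$. We give a short and elementary proof. The roof function is given by a one-line formula, and the main estimate reduces to the fact that $z\mapsto\frac14+z^2$ maps $[0,\frac12]$ into itself. The argument applies unchanged to every subshift of positive entropy, one-sided or two-sided.
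\end{abstract}

\maketitle

\section{Introduction}

A suspension flow over the full shift $\Sigma$ with a H\"older roof function has exactly one measure of maximal entropy (MME), and this measure has full support \cite{PP90}. Kucherenko and Thompson \cite{KT20} showed that both conclusions can fail for continuous roof functions. They proved that if $Y\subset\Sigma$ is a subshift of finite type with positive entropy, then the roof can be chosen so that the MMEs of the flow are exactly the lifts of the MMEs of $Y$. The purpose of this note is to give a simpler proof of their theorem.

Our roof function is easy to describe. Let $|\cL_n|$ be the number of words of length $n$ occurring in $Y$, and let $N=N(\xi)$ be the largest power of two such that $\xi_1\cdots\xi_N$ occurs in $Y$. If the alphabet has $d$ symbols, we fix any $c>\log(2d)$ and put
\begin{equation}\label{roof}
\rho(\xi)=\frac{\log|\cL_N|+c}{N}.
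\end{equation}
When $N=\infty$, this is read as its limit, the entropy of $Y$. Theorem \ref{main} shows that this roof has the required property, whether or not $Y$ is of finite type.

Several proofs are already available. The one in \cite{KT20} uses an explicit function of the distance to $Y$, in the tradition of Hofbauer \cite{fH77}. It relies on a higher block recoding, Perron--Frobenius theory, a lemma on sub-additive sequences, and a recursive estimate of partition sums which takes several pages. Building on work of Markley and Paul \cite{MP82}, Kucherenko and Thompson later found a shorter proof \cite{KT21}, valid for positive entropy subsystems of any compact system with upper semi-continuous entropy map. It uses Israel's theorem on tangent functionals, the identification of tangents to the pressure with equilibrium states, and the ergodic decomposition, and it gives no formula for the roof. For related results obtained by convex analysis, see Hedges \cite{He24,He26}.

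The closest work to ours is that of Chazottes, Kucherenko and Quas \cite{CKQ}. For any proper subshift, in any lattice dimension, they construct an explicit potential whose equilibrium states at low temperature are the MMEs of the subshift. A roof function is obtained from it by rescaling and adding a constant. Thus neither the removal of the finite type hypothesis nor the existence of an explicit roof in that generality is new here. Our contribution is the proof, together with the formula \eqref{roof} that it produces.

The method is to assign a cost to each word whose length is a power of two. A word occurring in $Y$ costs a little more than the logarithm of the number of such words, and any other word costs as much as its two halves together. A one-line induction shows that these costs satisfy Kraft's inequality, so the expected cost per symbol bounds the entropy. This expectation telescopes to the integral of an explicit function of $N$. We need no pressure, transition matrices or functional analysis, and all invariant measures are treated at once.

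Some ingredients are borrowed. The cost implicitly cuts a word into maximal admissible dyadic blocks; to the best of our knowledge, the use of such blocks for this problem is due to \cite{CKQ}. The recursion defining the cost is modeled on context tree weighting \cite{WST} and partition tree weighting \cite{VWBG} in data compression. Raising the roof away from $Y$ to exclude unwanted MMEs is a step taken from \cite{KT21}.

\section{Preliminaries}

\subsection{Shift spaces}\label{s.shifts}
Let $\cA$ be an alphabet with $d$ symbols. We write $\Sigma$ for either $\cA^{\mathbb Z}$ or $\cA^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$, and $\sigma$ for the shift map. All measures are Borel probability measures. For $w\in\cA^n$, let $[w]=\{\xi\in\Sigma:\xi_1\cdots\xi_n=w\}$. The entropy of a $\sigma$-invariant measure $\mu$ is
\[
h_\mu=\lim_{n\to\infty}\frac1nH_n(\mu),\qquad\text{where}\quad H_n(\mu)=-\sum_{w\in\cA^n}\mu[w]\log\mu[w].
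\]

A \emph{subshift} is a non-empty closed set $Y\subset\Sigma$ with $\sigma Y=Y$ (or $\sigma Y\subset Y$ in the one-sided case). A word $w$ is \emph{admissible} if $[w]$ meets $Y$, and $\cL_n$ denotes the set of admissible words of length $n$. Subwords of admissible words are admissible. The topological entropy of $Y$ satisfies
\begin{equation}\label{var}
h(Y)=\lim_{n\to\infty}\frac1n\log|\cL_n|=\max\{h_\mu:\mu\text{ is invariant and }\mu(Y)=1\},
\end{equation}
see \cite[Chapters 7 and 8]{pW82}. The measures attaining the maximum are the MMEs of $Y$.

Let $D=\{1,2,4,8,\dots\}$, and define $N:\Sigma\to D\cup\{\infty\}$ by
\[
N(\xi)=\sup\{n\in D:\ n=1\ \text{ or }\ \xi_1\cdots\xi_n\in\cL_n\}.
\]
For $n\in D$ we have $N(\xi)\ge 2n$ if and only if $\xi_1\cdots\xi_{2n}\in\cL_{2n}$. These conditions define sets which are both open and closed, so $N$ is continuous as a map into $[1,\infty]$. Since $Y$ is closed, it equals $\{N=\infty\}$ in the one-sided case and $\bigcap_{k\in\mathbb Z}\sigma^k\{N=\infty\}$ in the two-sided case. In either case, an invariant measure $\mu$ satisfies
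\begin{equation}\label{support}
\mu(Y)=1\quad\Longleftrightarrow\quad\mu\{N=\infty\}=1.
\end{equation}

\subsection{Suspension flows}\label{s.flows}
For a continuous function $\rho:\Sigma\to(0,\infty)$, the space $\Susp(\Sigma,\rho)$ is obtained from $\{(\xi,s):0\le s\le\rho(\xi)\}$ by gluing $(\xi,\rho(\xi))$ to $(\sigma\xi,0)$. The \emph{suspension flow}, which is a semi-flow in the one-sided case, increases $s$ at unit speed. The \emph{lift} $\tilde\mu$ of an invariant measure $\mu$ is the normalized restriction of $\mu\times\mathrm{Leb}$ to this space. Lifting is a bijection onto the flow-invariant measures, and Abramov's formula gives
\begin{equation}\label{abramov}
h_{\tilde\mu}=\frac{h_\mu}{\int\rho\,d\mu},
\end{equation}
see \cite{lA59} and \cite[Chapter 6]{PP90}. The MMEs of the flow are the lifts which maximize \eqref{abramov}.

\subsection{Entropy and cost}
We use the following classical bound (compare \cite[Lemma 9.9]{pW82}). Its hypothesis is known as Kraft's inequality.

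\begin{lem}\label{gibbs}
If $\ell:\cA^n\to\mathbb R$ satisfies $\sum_we^{-\ell(w)}\le1$, then $H_n(\mu)\le\sum_w\mu[w]\,\ell(w)$ for every measure $\mu$.
\end{lem}

\begin{proof}
Summing over the words with $\mu[w]>0$ and using $\log t\le t-1$, we get
\[
H_n(\mu)-\sum_w\mu[w]\,\ell(w)=\sum_w\mu[w]\log\frac{e^{-\ell(w)}}{\mu[w]}\le\sum_w\bigl(e^{-\ell(w)}-\mu[w]\bigr)\le0.\qedhere
\]
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
Let $\Sigma$ be the one-sided or two-sided full shift on $d$ symbols, let $Y\subset\Sigma$ be a subshift with $h(Y)>0$, and let $c>\log(2d)$. Then the function $\rho$ in \eqref{roof} is continuous and positive, and the MMEs of the suspension flow on $\Susp(\Sigma,\rho)$ are precisely the lifts of the MMEs of $Y$.
\end{thm}

The case where $Y$ is of finite type is the main theorem of \cite{KT20}. Note that $h(Y)>0$ forces $d\ge2$. The theorem rests on a single inequality.

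\begin{prop}\label{key}
Let $Y\subset\Sigma$ be a subshift, where $d\ge2$. Put
\[
a_n=\frac1n\log\bigl(2d\,|\cL_n|\bigr)\quad\text{for }n\in D,\qquad a_\infty=h(Y),
\]
and define $g(\xi)=a_{N(\xi)}$. Then $h_\mu\le\int g\,d\mu$ for every invariant measure $\mu$ on $\Sigma$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\rho=g+(c-\log(2d))/N$. This function is continuous because $N$ is continuous and $a_n\to a_\infty$. It is positive because every $a_n$, including $a_\infty=h(Y)$, is positive. By Proposition \ref{key}, every invariant measure $\mu$ satisfies
\[
h_\mu\le\int g\,d\mu\le\int\rho\,d\mu.
\]
The second inequality is an equality if and only if $N=\infty$ almost everywhere, which by \eqref{support} means that $\mu(Y)=1$. In that case both integrals equal $h(Y)$. It follows from \eqref{abramov} that $h_{\tilde\mu}\le1$, with equality if and only if $\mu(Y)=1$ and $h_\mu=h(Y)$, that is, if and only if $\mu$ is an MME of $Y$. Such measures exist by \eqref{var}, so their lifts are exactly the MMEs of the flow.
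\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Throughout, $n$ ranges over $D$. Define the \emph{cost} of a word $w\in\cA^n$ recursively by
\[
\ell(w)=\begin{cases}
na_n&\text{if $n=1$ or $w\in\cL_n$,}\\
\ell(u)+\ell(v)&\text{otherwise, where $u$ and $v$ are the two halves of $w$.}
\end{cases}
\]
Let $Z_n=\sum_{w\in\cA^n}e^{-\ell(w)}$. Then $Z_1=1/(2|\cL_1|)\le\frac12$. The admissible words contribute $1/(2d)\le\frac14$ to $Z_{2n}$, and the other words contribute at most $Z_n^2$. Hence
\[
Z_{2n}\le\tfrac14+Z_n^2,
\]
and by induction $Z_n\le\frac12$ for all $n$. Lemma \ref{gibbs} now gives
\begin{equation}\label{bound}
\frac1nH_n(\mu)\le E_n:=\frac1n\sum_{w\in\cA^n}\mu[w]\,\ell(w).
\end{equation}

It remains to compute $E_n$. Both halves of an admissible word are admissible, so for all $u,v\in\cA^n$ we have
\[
\ell(uv)=\ell(u)+\ell(v)+2n(a_{2n}-a_n)\mathbf 1_{\cL_{2n}}(uv).
\]
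We multiply by $\mu[uv]/(2n)$ and sum over $u$ and $v$. Since $\sum_v\mu[uv]=\mu[u]$ and, by invariance, $\sum_u\mu[uv]=\mu[v]$, we obtain
\[
E_{2n}=E_n+(a_{2n}-a_n)\,\mu\{N\ge2n\},\qquad E_1=a_1.
\]
The functions $g_n=a_{\min\{N,n\}}$ obey the matching recursion
\[
g_{2n}=g_n+(a_{2n}-a_n)\mathbf 1_{\{N\ge2n\}},\qquad g_1=a_1.
\]
Therefore $E_n=\int g_n\,d\mu$. As $a_n\to a_\infty$, the functions $g_n$ converge uniformly to $g$. Letting $n\to\infty$ in \eqref{bound} gives $h_\mu\le\int g\,d\mu$.
\end{proof}

For an example, let $\cA=\{0,1,2,3\}$ and, as in \cite{KT20}, let $Y$ consist of the sequences which use only the symbols $0,1$ or only the symbols $2,3$. Here $|\cL_n|=2^{n+1}$, and we may take $c=3-\log2>\log8$. The flow with roof function $\rho=\log2+3/N$ thus has exactly two ergodic MMEs, namely the lifts of the uniform Bernoulli measures on the two components of $Y$.

\begin{thebibliography}{10}

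\bibitem{lA59}
L.~M. Abramov.
\newblock On the entropy of a flow.
\newblock {\em Dokl. Akad. Nauk SSSR}, 128:873--875, 1959.

\bibitem{CKQ}
J.-R. Chazottes, T.~Kucherenko, and A.~Quas.
\newblock Freezing phase transitions for lattice systems and higher-dimensional subshifts.
\newblock Preprint, arXiv:2504.20881, 2025.

\bibitem{He24}
C.~E. Hedges.
\newblock On the equivalence of equilibrium and freezing states in dynamical systems.
\newblock Preprint, arXiv:2412.05639, 2024.

\bibitem{He26}
C.~E. Hedges.
\newblock Computing freezing potentials from prescribed ergodic measures.
\newblock Preprint, arXiv:2612.15809, 2026.

\bibitem{fH77}
F.~Hofbauer.
\newblock Examples for the nonuniqueness of the equilibrium state.
\newblock {\em Trans. Amer. Math. Soc.}, 228:223--241, 1977.

\bibitem{KT20}
T.~Kucherenko and D.~J. Thompson.
\newblock Measures of maximal entropy for suspension flows over the full shift.
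\newblock {\em Math. Z.}, 294:769--781, 2020. arXiv:1708.00550.

\bibitem{KT21}
T.~Kucherenko and D.~J. Thompson.
\newblock Measures of maximal entropy on subsystems of topological suspension semiflows.
\newblock {\em Studia Math.}, 260:229--240, 2021. arXiv:1909.07317.

\bibitem{MP82}
N.~G. Markley and M.~E. Paul.
\newblock Equilibrium states of grid functions.
\newblock {\em Trans. Amer. Math. Soc.}, 274(1):169--191, 1982.

\bibitem{PP90}
W.~Parry and M.~Pollicott.
\newblock {\em Zeta functions and the periodic orbit structure of hyperbolic dynamics}.
\newblock Ast\'erisque 187--188. Soc. Math. France, 1990.

\bibitem{VWBG}
J.~Veness, M.~White, M.~Bowling, and A.~Gy\"orgy.
\newblock Partition tree weighting.
\newblock arXiv:1211.0587, 2012.

\bibitem{pW82}
P.~Walters.
\newblock {\em An Introduction to Ergodic Theory}, volume~79 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1982.

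\bibitem{WST}
F.~M.~J. Willems, Y.~M. Shtarkov, and T.~J. Tjalkens.
\newblock The context-tree weighting method: basic properties.
\newblock {\em IEEE Trans. Inform. Theory}, 41(3):653--664, 1995.

\end{thebibliography}

\end{document}
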